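\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\title[Abelian varieties with isogenous reductions]{A simple proof of the Khare--Larsen theorem on abelian varieties with isogenous reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khare and Larsen proved that two abelian varieties over a number field have a common geometric isogeny factor if their reductions have one at a density one set of primes. Their proof rests on Pink's theorem on minuscule weights and on Serre's theory of Frobenius tori. We replace both by a one-paragraph lemma on algebraic integers. The same lemma gives their quantitative theorem, with a better density threshold that depends on only one of the two varieties.
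\end{abstract}

\maketitle

\section{Introduction}

Let $A_1$ and $A_2$ be non-zero abelian varieties over a number field $K$. Let $S$ be the set of primes $\p$ of $K$ at which both have good reduction and there is a non-zero homomorphism $A_{1,\p}\to A_{2,\p}$ over the algebraic closure of the residue field. Density may be read as natural or as Dirichlet density throughout.

Answering a question of Prasad and Raghunathan \cite[Remark 1]{PR}, Khare and Larsen proved the following.

\begin{thm}[{\cite[Theorem 1]{KL}}]\label{main}
If $S$ has density one, then $\Hom_{\bar K}(A_1,A_2)\ne0$.
\end{thm}

Their quantitative version \cite[Theorem 5]{KL} says that, when both dimensions are at most $n$, it suffices that $S$ have upper density greater than $1-e^{-6n^2}/n!^{2n}$.

\subsection*{Previous proofs}
Besides the theorems of Weil, Chebotarev and Faltings, the proof of Theorem~\ref{main} in \cite{KL} quotes three results:
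\begin{enumerate}
\item Pink's theorem that the connected $\ell$-adic monodromy group of an abelian variety acts through minuscule representations \cite[Corollary 5.11]{Pink};
\item Serre's theorem on maximal Frobenius tori (see \cite[Theorem 1.2]{LP});
\item Serre's $\ell$-adic Chebotarev theorem \cite[Th\'eor\`eme 10]{Serre}.
\end{enumerate}
The main difficulty lies in (1), whose proof uses $p$-adic Hodge theory. Earlier, T.~Hui \cite{Hui} had shown that, when the joint monodromy group is connected, non-isogenous simple abelian varieties have coprime Frobenius polynomials at a density one set of primes. That proof also rests on Pink's work, and I know of no previous proof of Theorem~\ref{main} that avoids it.

The quantitative version in \cite{KL} needs, in addition, a bound on component groups \cite[Theorem 6]{KL}. This is derived from the theorems of Minkowski and Jordan, Collins's values of the Jordan constants (which depend on the classification of finite simple groups), and a machine check.

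\subsection*{What is new}
Section~\ref{sec:main} proves Theorem~\ref{main} in about a page, without (1), (2) or (3). No other theorem is quoted in their place: the inputs, listed in Section~\ref{sec:inputs}, are all used in \cite{KL} too. The key is Lemma~\ref{key}, which says that at a suitable prime no Frobenius eigenvalue divides a power of a different one.

Section~\ref{sec:density}, which is not needed for Theorem~\ref{main}, proves the following from the same inputs and a little $3$-adic analysis.

\begin{thm}\label{quant}
Let $G_1$ be the Zariski closure of the image of $\Gal(\bar K/K)$ acting on the $3$-adic Tate module of $A_1$, and let $\kappa$ be its number of connected components. If $S$ has upper density greater than $1-1/\kappa$, then $\Hom_{\bar K}(A_1,A_2)\neq0$. Moreover $\kappa<3^{4g^2}$, where $g=\dim A_1$.
\end{thm}

Since $3^4<e^6$, this contains \cite[Theorem 5]{KL}. The threshold no longer depends on $A_2$, and if $G_1$ is connected then any positive upper density suffices. The group-theoretic bound \cite[Theorem 6]{KL} is neither used nor reproved.

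\subsection*{Sources of ideas}
The route from a common Frobenius eigenvalue to a common weight, and then to a common subrepresentation, is that of \cite{KL}. The proof of Lemma~\ref{key} adapts the trace argument of Serre, Katz and Ogus for finding ordinary primes of abelian surfaces \cite[\S2]{Ogus}; arguments of this type also appear in \cite{Noot,Pink,Sawin}. We apply it to the conjugates of a single product of two eigenvalues, rather than to the trace of a Galois representation.

\section{Notation and standard inputs}\label{sec:inputs}

Put $V_i=T_3(A_i)\otimes\bar\Q_3$, $V=V_1\oplus V_2$ and $d=\dim V$. Let $\Gamma\subset\GL_d(\Z_3)$ be the image of $\Gal(\bar K/K)$, with Haar measure $\mu$ of total mass $1$. Let $G\subset \GL(V_1)\times\GL(V_2)$ be its Zariski closure, $G^\circ$ the identity component, and $T$ a maximal torus of $G^\circ$. Let $\Omega_i$ be the set of weights of $T$ on $V_i$, written additively, and put $\Omega=\Omega_1\cup\Omega_2$.

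We discard the primes above $3$ and the primes of bad reduction. Every other prime $\p$ has a Frobenius element $F_\p\in\Gamma$, defined up to conjugacy. We fix an embedding into $\C$ of the field of algebraic numbers in $\bar\Q_3$.

\smallskip\noindent\textbf{Weil} \cite[\S\S19, 21]{Mumford}.
The characteristic polynomial of $F_\p$ lies in $\Z[x]$, and its complex roots have absolute value $\sqrt q$, where $q$ is the norm of $\p$. A non-zero homomorphism $A_{1,\p}\to A_{2,\p}$ over $\mathbb F_{q^m}$ induces a non-zero map $V_1\to V_2$ commuting with $F_\p^m$. Hence:
\begin{equation}\label{common}
\text{if $\p\in S$, then $F_\p$ has eigenvalues $\alpha$ on $V_1$ and $\beta$ on $V_2$ with $\beta/\alpha$ a root of unity.}
\end{equation}

\noindent\textbf{Chebotarev.}
If $C\subset\Gamma$ is open, closed and stable under conjugation, then the primes with $F_\p\in C$ have density $\mu(C)$. So every non-empty open conjugation-stable subset of $\Gamma$ contains $F_\p$ for a set of primes of positive lower density. Recall also that the primes of prime norm have density one.

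\smallskip\noindent\textbf{Faltings} \cite[S\"atze 3, 4]{Faltings}.
For every finite extension $K'/K$, the representation $V$ of $\Gal(\bar K/K')$ is semisimple, and $\Hom_{K'}(A_1,A_2)\otimes\bar\Q_3=\Hom_{\Gal(\bar K/K')}(V_1,V_2)$. Taking for $K'$ the field cut out by $\Gamma\cap G^\circ$, we see that $G^\circ$ is reductive, and that $\Hom_{G^\circ}(V_1,V_2)\ne0$ implies $\Hom_{\bar K}(A_1,A_2)\ne0$.

\smallskip\noindent\textbf{Reductive groups} \cite{Humphreys}.
Every semisimple element of $G^\circ$ is conjugate in $G^\circ$ to an element of $T$. The Weyl group preserves $\Omega$. In a finite-dimensional representation in characteristic $0$, a non-zero vector of weight $\chi$ killed by all positive root spaces generates the irreducible representation of highest weight $\chi$.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Fix a power $N$ of $3$ with $N>2d^2$.

\begin{lem}\label{key}
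Suppose that $\p$ has prime norm $p$ and that $F_\p\equiv1\pmod N$. Let $\alpha,\beta$ be eigenvalues of $F_\p$ on $V$. If $\beta$ divides $\alpha^m$ in the ring of algebraic integers for some $m\geq 1$, then $\alpha=\beta$.
\end{lem}

\begin{proof}
The number $\bar\beta=p/\beta$ is also an eigenvalue. Let $\pi_1,\dots,\pi_r$ be the conjugates of $\pi=\alpha\bar\beta$ over $\Q$, and let $s\in\Z$ be their sum. Each $\pi_j$ is a product of two eigenvalues, so $r\le d^2$ and $|\pi_j|=p$. All eigenvalues are $\equiv1\pmod N$ in the valuation ring of $\bar\Q_3$, so
\[
s\equiv r\pmod N\qquad\text{and}\qquad p=\beta\bar\beta\equiv1\pmod N .
\]
By hypothesis $p=\beta\bar\beta$ divides $\pi^m$. Thus every $\pi_j$ is nilpotent modulo $p$, and hence so is $s$. As $p$ is prime, $s=pu$ with $u\in\Z$. Now $|u|\le r$, $u\equiv r\pmod N$ and $N>2r$, so $u=r$. The $r$ numbers $\pi_j$ of absolute value $p$ therefore sum to $rp$, so they all equal $p$. Hence $\alpha=p/\bar\beta=\beta$.
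\end{proof}

Call $\p$ \emph{suitable} if it has prime norm, $F_\p\equiv1\pmod N$, $F_\p\in G^\circ$, and $F_\p$ has at least $|\Omega|$ distinct eigenvalues.

\begin{lem}\label{exist}
The suitable primes have positive lower density.
\end{lem}

\begin{proof}
Let $U$ be the set of $x\in G^\circ$ with at least $|\Omega|$ distinct eigenvalues. It is Zariski open, since the number of distinct eigenvalues of $x$ is the rank of the matrix $(\tr x^{i+j})_{0\le i,j<d}$. It is non-empty, since it contains a general element of $T$. The group $\Gamma'=\{\gamma\in\Gamma\cap G^\circ:\gamma\equiv1 \bmod N\}$ is open and normal in $\Gamma$. Having finite index, it is Zariski dense in $G^\circ$. So $U\cap\Gamma'$ is a non-empty open conjugation-stable subset of $\Gamma$, and Chebotarev's theorem applies.
\end{proof}

For a suitable $\p$, choose $t_\p\in T$ conjugate in $G^\circ$ to the semisimple part of $F_\p$. The eigenvalues of $F_\p$ on $V_i$ are the numbers $\chi(t_\p)$ with $\chi\in\Omega_i$. As there are at least $|\Omega|$ distinct eigenvalues on $V$, distinct weights take distinct values at $t_\p$. So Lemma~\ref{key} says:
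\begin{equation}\label{div}
\text{if $\chi,\psi\in\Omega$ and $\psi(t_\p)$ divides a positive power of $\chi(t_\p)$, then $\psi=\chi$.}
\end{equation}

\begin{prop}\label{weights}\leavevmode
\begin{enumerate}
\item[(a)] If $m\chi=\psi_1+\dots+\psi_m$ with $\chi,\psi_1,\dots,\psi_m\in\Omega$, then every $\psi_j$ equals $\chi$.
\item[(b)] If $\Omega_1\cap\Omega_2\ne\emptyset$, then $\Hom_{\bar K}(A_1,A_2)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take a suitable $\p$. Then $\chi(t_\p)^m=\psi_1(t_\p)\cdots\psi_m(t_\p)$, and \eqref{div} applies.

(b) Let $\chi\in\Omega_1\cap\Omega_2$, and choose the positive roots so that $\chi$ is dominant. Suppose that $\chi+a\in\Omega$ for some positive root $a$. Then $m=\langle\chi+a,a^\vee\rangle\ge2$, and the reflection $\psi=\chi+a-ma$ of $\chi+a$ lies in $\Omega$. But
\[
m\chi=(m-1)(\chi+a)+\psi,
\]
contrary to (a). So every vector of weight $\chi$ in $V$ is killed by all positive root spaces. Hence $V_1$ and $V_2$ both contain the irreducible representation of $G^\circ$ of highest weight $\chi$. By semisimplicity $\Hom_{G^\circ}(V_1,V_2)\ne0$, and Faltings's theorem applies.
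\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{exist}, $S$ contains a suitable prime $\p$. By \eqref{common}, there are $\chi\in\Omega_1$ and $\psi\in\Omega_2$ such that $\psi(t_\p)/\chi(t_\p)$ is a root of unity. Then $\psi=\chi$ by \eqref{div}, and Proposition~\ref{weights}(b) finishes the proof.
\end{proof}

\begin{rem}
The argument for (b) shows that every dominant weight of an irreducible $G^\circ$-constituent of $V$ is its highest weight. So it reproves the fact, quoted in \cite{KL} from \cite{Pink}, that these constituents are minuscule.
\end{rem}

\section{Proof of Theorem \ref{quant}}\label{sec:density}

In Steps 1--3 we assume that $\Hom_{\bar K}(A_1,A_2)=0$ and show that $S$ has upper density at most $1-1/\kappa$. Step 4 bounds $\kappa$. Steps 2--4 are standard (compare \cite{Serre,SZ}), and we include their proofs for completeness.

By Proposition~\ref{weights}(b), $\Omega_1\cap\Omega_2=\emptyset$. Let $H$ be the kernel of the action of $G$ on $V_1$. Then $G/H=G_1$, so $HG^\circ$ has index $\kappa$ in $G$. Choose $m\ge1$ divisible by the order of the finite group $N_G(T)/T$, and by the order of every root of unity of degree at most $d^2$ over $\Q$. Define a regular class function on $G$ by
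\[
R(x)=\det\bigl(x^m-1\mid \Hom(V_1,V_2)\bigr).
\]
The root of unity $\beta/\alpha$ in \eqref{common} has degree at most $d^2$, and it is an eigenvalue of $F_\p$ on $\Hom(V_1,V_2)$. So $R(F_\p)=0$ for all $\p\in S$.

\medskip\noindent\textbf{Step 1.} \emph{$R$ does not vanish identically on any component of $HG^\circ$.}

Write the component as $G^\circ h$ with $h\in H$. Both $T$ and $hTh^{-1}$ are maximal tori of $(HT)^\circ=H^\circ T$, so they are conjugate under $H^\circ$. After multiplying $h$ by an element of $H^\circ$, we may therefore assume that $h$ normalizes $T$. Then $h^m\in T$, and for $t\in T$ we have
\[
(th)^m=\nu(t)\,h^m,\qquad\text{where}\quad \nu(t)=\prod_{j=0}^{m-1}h^jth^{-j}
\]
defines an endomorphism $\nu$ of $T$. So $R(th)$ is a product of factors
\[
\frac{\psi(\nu(t)h^m)}{\chi(\nu(t)h^m)}-1,\qquad \chi\in\Omega_1,\ \psi\in\Omega_2 .
\]
Suppose that $R$ vanishes on $G^\circ h$. As $T$ is irreducible, one of these factors vanishes for all $t$. A constant character is trivial, so $\chi\circ\nu=\psi\circ\nu$ for this pair. Since $h$ acts trivially on $V_1$, we have $\chi\circ\nu=m\chi$. On the other hand, $\psi\circ\nu$ is the sum of the $m$ characters $t\mapsto\psi(h^jth^{-j})$. These lie in $\Omega_2$, and one of them is $\psi$. Proposition~\ref{weights}(a) gives $\chi=\psi$, contradicting $\Omega_1\cap\Omega_2=\emptyset$.

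\medskip\noindent\textbf{Step 2.} \emph{If $X\subset G$ is Zariski closed and $\dim X<\dim G$, then $\mu(X\cap\Gamma)=0$.}

Take an irreducible closed $Y\subset G$ of least dimension with $\mu(Y\cap\Gamma)>0$. The translates $\gamma Y$, for $\gamma\in\Gamma$, all meet $\Gamma$ in sets of the same positive measure. By minimality, the intersection of two distinct translates meets $\Gamma$ in a null set. So there are only finitely many distinct translates. Their union is closed and contains $\Gamma$, so it is $G$. Hence $\dim Y=\dim G$, which proves the claim.

\medskip\noindent\textbf{Step 3.} \emph{$S$ has upper density at most $1-1/\kappa$.}

The set $Z=\{\gamma\in\Gamma:R(\gamma)=0\}$ is closed and conjugation-stable. By Steps 1 and 2, it meets $\Gamma\cap HG^\circ$ in a null set. This subgroup has index $\kappa$ in $\Gamma$, because $\Gamma$ meets every component of $G$. So $\mu(Z)\le1-1/\kappa$. Let $Z_k$ be the set of elements of $\Gamma$ congruent modulo $3^k$ to an element of $Z$. By Chebotarev's theorem, the upper density of $S$ is at most $\mu(Z_k)$ for every $k$. The sets $Z_k$ decrease to $Z$, so $\mu(Z_k)\to\mu(Z)$.

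\medskip\noindent\textbf{Step 4.} \emph{$\kappa<3^{4g^2}$.}

Let $\gamma\in\GL_{2g}(\Z_3)$ lie in the Galois image on $T_3(A_1)$, with $\gamma\equiv1\pmod3$. Let $f$ be a polynomial vanishing on $G_1^\circ$. The function $z\mapsto f(\exp(z\log\gamma))$ is given by a power series converging on $\Z_3$. It vanishes at all integer multiples of $\kappa$, since $\gamma^\kappa\in G_1^\circ$. A non-zero power series converging on $\Z_3$ has only finitely many zeros there (Strassmann), so this one is zero. Taking $z=1$ gives $f(\gamma)=0$. Hence $\gamma\in G_1^\circ$.

It follows that $G_1/G_1^\circ$ is a quotient of $\Gal(K(A_1[3])/K)$, and so $\kappa\le|\GL_{2g}(\mathbb F_3)|<3^{4g^2}$. This completes the proof of Theorem~\ref{quant}. \qed

\begin{rem}
The threshold $1-1/\kappa$ cannot be lowered in general. Let $A_1$ be an elliptic curve over $\Q$ with complex multiplication by a field $E_0$, so that $\kappa=2$. Choose imaginary quadratic fields $E_1,\dots,E_k$ with $[E_0E_1\cdots E_k:\Q]=2^{k+1}$. Let $A_2$ be the product of the Weil restrictions to $\Q$ of elliptic curves with complex multiplication by $E_1,\dots,E_k$. Then $\Hom_{\bar\Q}(A_1,A_2)=0$. At a good prime inert in $E_0$ and in some other $E_j$, both reductions have a supersingular elliptic curve as a geometric factor, and all such curves are geometrically isogenous. So $S$ has lower density at least $\frac12(1-2^{-k})$, which tends to $1-1/\kappa$.
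\end{rem}

\end{document}
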